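\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\fvs}{{\rm fvs}}
\newcommand{\va}{{\rm va}_f}
\newcommand{\Claim}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\par\medskip\noindent{\bf Proof of Claim #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Feedback vertex sets of planar graphs without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$, let $\fvs(G)$ be the least size of a vertex set meeting every cycle. Kowalik, Lu\v{z}ar and \v{S}krekovski conjectured that $\fvs(G)\le \frac{3n}{10}$ for every planar graph of order $n$ and girth at least five. The best bound so far is $\frac{n-2}{3}$. We do not reach the conjecture, but we prove that $\fvs(G)\le \frac{23n-28}{72}$ for $n\ge 2$, with equality for the dodecahedron. We also disprove the conjecture of Bonamy, Kardo\v{s}, Kelly and Postle that bipartite planar graphs have fractional vertex-arboricity at most $\frac85$: the supremum is exactly $2$.
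\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, while multigraphs may have loops and parallel edges. Further notation is collected at the end of this section.

A set $S\subseteq V(G)$ is a {\em feedback vertex set} of a graph $G$ if $G-S$ is a forest, and $\fvs(G)$ is the least size of such a set. Computing $\fvs(G)$ is NP-hard, and much work has gone into bounding it for planar graphs of given girth. For girth five, the expected answer is given by the following conjecture from 2010.

\begin{conjecture}[Kowalik, Lu\v{z}ar and \v{S}krekovski \cite{KLS}]\label{conj:KLS}
Every planar graph $G$ of order $n$ and girth at least five satisfies $\fvs(G)\le \frac{3n}{10}$.
\end{conjecture}

Dross, Montassier and Pinlou \cite{DMP45} proved the bound $\frac{25n-50}{69}$. In 2017, Kelly and Liu \cite{KL} and, independently, Shi and Xu \cite{SX} lowered it to $\frac{n-2}{3}$, and this has remained the best bound (see the table in \cite{DPV}). Our main result is the bound $\frac{23n-28}{72}$. It closes five twelfths of the gap between the coefficients $\frac13$ and $\frac3{10}$. Conjecture~\ref{conj:KLS} itself remains open.

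The form of our induction follows the proof by Ai, Gutin, Liu, Yeo and Zhou \cite{AGLYZ} that oriented graphs of maximum degree four have feedback vertex sets of size at most $\frac{3n}{7}$. They prove by induction a bound that is linear in the order and the size, with a correction for each exceptional component. They recover the correction by observing that a minimum feedback vertex set of an exceptional piece can be made to contain a prescribed vertex, so that the piece destroys one outside arc at no cost. We exploit a similar property of all {\em critical} graphs, without listing them, and use Rado's theorem to decide which edge each piece destroys. It follows that when the deletion of a vertex leaves many critical pieces, there are many edges between them. Like Kelly and Liu \cite{KL}, we admit some short cycles to make the induction work. We do so by charging for them in the bound.

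Our second result concerns bipartite planar graphs. Akiyama and Watanabe \cite{AW} conjectured that they satisfy $\fvs(G)\le\frac{3n}{8}$; see \cite{Le,WXY} for partial results. Bonamy, Kardo\v{s}, Kelly and Postle \cite{BKKP} conjectured the fractional strengthening that they have fractional vertex-arboricity at most $\frac85$. We settle the latter conjecture in the negative, by showing that the trivial upper bound $2$ cannot be lowered. This is a short direct construction, independent of the method above.

Two neighbouring problems were decided recently. The conjecture of Albertson and Berman that $\fvs(G)\le\frac n2$ for all planar graphs is false \cite{CGJ,Jung,Mak}. The conjecture of Dross, Montassier and Pinlou \cite{DMP} that $\fvs(G)\le\frac mg$ for planar graphs of size $m$ and girth at least $g$ was proved by Chen, Li and Wang \cite{CLW}. For $g=5$, their theorem and Euler's formula again give $\frac{n-2}{3}$.

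\paragraph{Terminology and Notation}
We write $n(G)$ and $m(G)$ for the order and size of $G$. A forest has infinite girth. A graph is {\em subcubic} if its maximum degree is at most three. For a set $A$ of edges of a multigraph, $V(A)$ is the set of their ends and $\beta(A)$ is the dimension of the cycle space of $(V(A),A)$. We put $\beta(G)=\beta(E(G))$, so $\beta(G)=m(G)-n(G)+1$ when $G$ is connected.

A graph $G$ is {\em critical} if it is connected, contains a cycle, and $\fvs(H)<\fvs(G)$ for every proper subgraph $H$. A critical graph has no bridge, so its minimum degree is at least two. The critical graphs with $\fvs(G)=1$ are the cycles.

\section{Planar Graphs with Girth at Least $5$}

A {\em repair} of a graph $G$ is a pair $(R,M)$, where $R$ is a set of vertices of degree at most three in $G$ and $M$ is a set of edges, such that deleting $M$ and $R$ leaves a graph of girth at least five. Its {\em cost} is
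\[
\omega=\tfrac{11}{2}|R|+\tfrac92|M|.
\]
Put $h(G)=1$ if $G$ is the dodecahedron and $h(G)=0$ otherwise. The statement that we prove by induction is the following.

\begin{theorem}\label{main}
If a critical planar graph $G$ has a repair of cost $\omega$, then
\[
\fvs(G)\le\frac{7m(G)-4n(G)+12+\omega+2h(G)}{24}.
\]
\end{theorem}

Our main result follows from it.

\begin{corollary}\label{cor}
If $G$ is a planar graph of order $n\ge2$ and girth at least five, then $\fvs(G)\le\frac{23n-28}{72}$. Equivalently, $G$ has an induced forest on at least $\frac{49n+28}{72}$ vertices.
\end{corollary}

\begin{proof}
We may assume that $G$ has a cycle. Let $H$ be a minimal subgraph with $\fvs(H)=\fvs(G)$. Each component $X$ of $H$ is critical and has the empty repair. Euler's formula gives $m(X)\le\frac53(n(X)-2)$, so Theorem~\ref{main} yields
\[
72\,\fvs(X)\le 35(n(X)-2)-12n(X)+42=23n(X)-28 .
\]
Now sum over the components.
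\end{proof}

The dodecahedron attains this bound, by part (b) of the first of the lemmas that we need for Theorem~\ref{main}.

\begin{lemma}\label{prescribe}
\begin{description}
\item[(a)] Every vertex of a critical graph lies in a minimum feedback vertex set.
\item[(b)] The dodecahedron has feedback vertex number $6$, and any two of its vertices lie in a common minimum feedback vertex set.
\end{description}
\end{lemma}

\begin{proof}
For (a), add $v$ to a minimum feedback vertex set of $G-v$.

For (b), let the vertices be $a_i,b_i,c_i,d_i$ with $i\in\mathbb Z_5$, and let the edges be $a_ia_{i+1}$, $a_ib_i$, $b_ic_i$, $c_ib_{i+1}$, $c_id_i$ and $d_id_{i+1}$. Here $\beta=11$, and deleting a vertex of degree at most three lowers $\beta$ by at most two. So at least six vertices are needed. Deleting
\[
S=\{a_0,a_1,a_3,c_1,c_4,d_2\}
\]
leaves a tree, formed by the path $a_2b_2c_2b_3c_3d_3d_4d_0c_0b_0$ and the edges $c_3b_4$, $b_4a_4$, $d_0d_1$ and $c_0b_1$. The pairs $\{a_0,a_1\}$, $\{a_0,a_3\}$, $\{a_0,c_1\}$, $\{a_1,d_2\}$ and $\{a_0,d_2\}$ in $S$ are at distances $1,2,3,4$ and $5$. The dodecahedron is distance-transitive with diameter five, so every pair lies in the image of $S$ under an automorphism.
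\end{proof}

We use the defect form of Rado's theorem.

\begin{theorem}[Rado \cite{Rado}, Perfect \cite{Perfect}]\label{rado}
Let $(E_i)_{i\in I}$ be a finite family of subsets of a matroid with rank function $r$, and let $k\ge0$ be an integer. Suppose that $r\bigl(\bigcup_{i\in J}E_i\bigr)+|I\setminus J|\ge k$ for all $J\subseteq I$. Then some $k$ members of the family have distinct representatives that form an independent set.
\end{theorem}

Let $v$ be a vertex of a critical graph $G$, so that $\fvs(G-v)=\fvs(G)-1$. Take a minimal subgraph of $G-v$ with this feedback vertex number, and call its components $X_1,\dots,X_c$ the {\em pieces}. They are critical, and
\begin{equation}\label{eq:sum}
\fvs(G)=1+\sum_{i=1}^c\fvs(X_i).
\end{equation}
Let $T$ be the set of vertices in no piece; thus $v\in T$. Contract all edges of the pieces, keeping every other edge of $G$, and call the resulting connected multigraph $Q$. Its vertices are the pieces and the members of $T$, and we call them {\em nodes}. The {\em capacity} $\kappa$ of a node is $0$ for a member of $T$, $2$ for a dodecahedron, and $1$ for any other piece. For a set $W$ of nodes, $\kappa(W)$ is its total capacity. We refer to all of this as a {\em decomposition of $G$ at $v$}.

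\begin{lemma}\label{key}
In every decomposition of a critical graph $G$, we have $\beta(Q)\ge\kappa(V(Q))+1$. If equality holds, then $\beta(A)\le\kappa(V(A))$ for every proper subset $A$ of $E(Q)$.
\end{lemma}

\begin{proof}
Put $E=E(Q)$ and $f(A)=\beta(A)-\kappa(V(A))$. Since $f(\emptyset)=0$ and $V(E)=V(Q)$, both assertions follow if $E$ is the only set maximising $f$. Suppose that some $A\ne E$ maximises $f$.

Consider the cographic matroid of $Q$, whose rank function is $r(Y)=\beta(E)-\beta(E\setminus Y)$. Form a family $(E_i)_{i\in I}$ by taking, for each node $x\notin V(A)$, exactly $\kappa(x)$ copies of the set of edges at $x$. Given $J\subseteq I$, let $Y=\bigcup_{i\in J}E_i$ and $A'=E\setminus Y$. Then $A\subseteq A'$, and no node of $V(A')$ has a copy indexed by $J$. As $f(A')\le f(A)$, we get
\[
\beta(A')-\beta(A)\le\kappa\bigl(V(A')\setminus V(A)\bigr)\le|I\setminus J|.
\]
Hence $r(Y)+|I\setminus J|\ge\beta(E)-\beta(A)$. Theorem~\ref{rado} provides an independent set $K$ of $\beta(E)-\beta(A)$ representatives. Then $A\subseteq E\setminus K$ and $\beta(E\setminus K)=\beta(A)$, so $A$ and $E\setminus K$ have the same cycle space.

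Let $G_A$ be the spanning subgraph of $G$ formed by $A$ and the edges of the pieces. For any cycle of $G-K$, its edges in $E$ form a member of the cycle space of $E\setminus K$. Therefore every cycle of $G-K$ lies in $G_A$.

Each piece outside $V(A)$ is a component of $G_A$. By Lemma~\ref{prescribe}, it has a minimum feedback vertex set containing an end of each of its representatives in $K$. Thus $G_A$ has a minimum feedback vertex set $S$ that meets every edge of $K$. Then $S$ is a feedback vertex set of $G$. This is impossible, because $G_A$ is a proper subgraph of the critical graph $G$.
\end{proof}

The next inequality can also be deduced from the formulas of Xuong \cite{Xuong} and Nebesk\'y \cite{Neb} for the maximum genus.

\begin{lemma}\label{rank}
Every critical graph $G$ satisfies $\beta(G)\ge2\,\fvs(G)-1$.
\end{lemma}

\begin{proof}
Take any decomposition. By induction on the order, Lemma~\ref{key} and \eqref{eq:sum},
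\[
\beta(G)=\sum_{i=1}^c\beta(X_i)+\beta(Q)\ge\sum_{i=1}^c\bigl(2\,\fvs(X_i)-1\bigr)+c+1=2\,\fvs(G)-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{euler}
Let $G$ be a plane graph of girth at least five that contains a cycle. Then $3m(G)\le5n(G)-10$. If equality holds, then $G$ is connected and every face is bounded by a $5$-cycle. If, in addition, $G$ is subcubic, then:
\begin{description}
\item[(a)] $G$ has no two adjacent vertices of degree two, unless it is a $5$-cycle;
\item[(b)] $G$ has at least two vertices of degree two, unless it is the dodecahedron.
\end{description}
\end{lemma}

\begin{proof}
The boundary of every face contains a cycle, so the first two assertions follow from Euler's formula.

For (a), suppose that $x'xyy'$ is a path in which $x$ and $y$ have degree two. The two faces at $xy$ are bounded by cycles $x'xyy'w$ and $x'xyy'w'$. There is no $4$-cycle, so $w=w'$ and $G$ is a $5$-cycle.

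For (b), it is classical that a connected cubic plane graph with pentagonal faces is the dodecahedron. So suppose that $s$ is the only vertex of degree two. We use repeatedly that any two edges at a vertex of degree three lie on exactly one common face.

Let the faces at $s$ be $sxaby$ and $sxa'b'y$. Since $x$ and $y$ have degree three and the girth is five, these seven vertices are distinct and span no further edge. Let $a_1,b_1,a_1',b_1'$ be the third neighbours of $a,b,a',b'$, respectively. The third faces at $x$ and $y$ show that $a_1a_1'$ and $b_1b_1'$ are edges. The second faces at $ab$ and $a'b'$ have the form $a_1abb_1u$ and $a_1'a'b'b_1'u'$. As $u$ is adjacent to $a_1$, we have $u\notin\{s,x,y\}$; in particular, $u$ has degree three.

The second faces at $a_1a_1'$ and $b_1b_1'$ now have the form $ua_1a_1'u'w$ and $ub_1b_1'u'w'$. They are the two faces at $u$ other than $a_1abb_1u$, so $w=w'$ is the third neighbour of $u$. Both faces contain the path $uwu'$, and so $w$ has degree two. Thus $w=s$, although $u\notin\{x,y\}$. This is a contradiction.
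\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a graph $G$ with a given repair of cost $\omega$, define
\[
p(G)=7m(G)-4n(G)+12+\omega-24\,\fvs(G).
\]
The dodecahedron has $p=\omega-2$, so the theorem holds for it. We must show that $p\ge0$ for all other critical planar graphs. Let $G$, with a repair $(R,M)$ of cost $\omega$, be a counterexample of least order, and write $n=n(G)$ and $m=m(G)$. Note that a smaller critical planar graph with a nonempty repair has $p\ge0$ even if it is the dodecahedron.

A cycle has $p=3n-12+\omega\ge0$, because a triangle needs a nonempty repair. Hence $\fvs(G)\ge2$.

\Claim{A}{$G$ has a vertex of degree at least four.}
Suppose that $G$ is subcubic, with $n_2$ vertices of degree two and $n_3$ of degree three. Then $n_3$ is even, $\beta(G)=\frac{n_3}{2}+1$ and $7m-4n=\frac{13}{2}n_3+3n_2$. Lemma~\ref{rank} gives $\fvs(G)\le\lfloor n_3/4\rfloor+1$. If $n_3\equiv2\pmod4$, then $24\,\fvs(G)\le6n_3+12$ and $p(G)\ge0$. So $n_3$ is a positive multiple of four. Put
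\[
N=n_3+4n_2=10n-6m,
\]
which is also a positive multiple of four. From $24\,\fvs(G)\le6n_3+24$ and $p(G)<0$ we obtain
\begin{equation}\label{eq:sub}
\tfrac12N+n_2+\omega<12.
\end{equation}
In particular, $|R|+|M|\le2$. Four cases remain. In the last three, the graph left by the repair contains a cycle because $\fvs(G)\ge2$, so Lemma~\ref{euler} applies to it.

\begin{description}
\item[Case A.1. $|R|+|M|=2$:] Here $\omega\ge9$, so \eqref{eq:sub} forces $N=4$ and $\omega<10$. Thus $G=K_4$ and $R=\emptyset$. But deleting two edges from $K_4$ leaves a cycle of length at most four.

\item[Case A.2. $R=\emptyset$ and $|M|=1$:] We have $3(m-1)\le5n-10$, that is, $N\ge14$. Hence $N\ge16$, contrary to \eqref{eq:sub}.

\item[Case A.3. $R=\{z\}$ and $M=\emptyset$:] We have $3(m-3)\le5(n-1)-10$, that is, $N\ge12$. By \eqref{eq:sub}, $N=12$ and $n_2=0$. So $G-z$ has $11$ vertices and $15$ edges, and it attains equality in Lemma~\ref{euler}. In a plane embedding of $G$, the three neighbours of $z$ therefore lie on one facial $5$-cycle of $G-z$. Two of them are adjacent, contrary to Lemma~\ref{euler}(a).

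\item[Case A.4. $R=M=\emptyset$:] We have $N\ge20$, so \eqref{eq:sub} gives $N=20$ and $n_2\le1$. By Lemma~\ref{euler}(b), $G$ is the dodecahedron, which is not a counterexample.
\end{description}
This proves Claim A.

\medskip
Fix a vertex $v$ of degree at least four and a decomposition of $G$ at $v$. It has $c\ge1$ pieces. Let $d$ of them be dodecahedra, and let $t=|T|\ge1$. By Lemma~\ref{key},
\[
\beta(Q)=c+d+1+e\qquad\text{for some integer } e\ge0.
\]
Give each piece $X_i$ the repair $(R\cap V(X_i),M\cap E(X_i))$, and let $\omega_0\ge0$ be the cost of the members of $R$ and $M$ that belong to no piece. Put $q_i=p(X_i)+7h(X_i)$. Then $q_i\ge0$ by the choice of $G$, and $q_i\ge5$ if $X_i$ is a dodecahedron. The multigraph $Q$ has $\beta(Q)+c+t-1$ edges, so \eqref{eq:sum} gives
\[
p(G)=\sum_{i=1}^c\bigl(p(X_i)-12\bigr)+7\bigl(\beta(Q)+c+t-1\bigr)-4t+12+\omega_0-24 .
\]
Thus $p(G)<0$ means that
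\begin{equation}\label{eq:main}
\sum_{i=1}^c q_i+7e+2c+3t+\omega_0<12 .
\end{equation}

\Claim{B}{$e=0$, and $\beta(A)\le\kappa(V(A))$ for every proper subset $A$ of $E(Q)$.}
If $e\ge1$, then the left side of \eqref{eq:main} is at least $7+2+3$. The rest follows from Lemma~\ref{key}.

\Claim{C}{$c\ge2$ and $d=0$.}
Suppose that $c=1$. By Claim B, $T$ induces a forest. The degrees of the vertices of $T$ sum to at least $2t+2$, so $Q$ has at least $(2t+2)-(t-1)=t+3$ edges. It has $t+1$ nodes, and hence $2+d=\beta(Q)\ge3$. So $X_1$ is a dodecahedron and $q_1+\omega_0=5+\omega$. Now \eqref{eq:main} forces $t=1$ and $\omega=0$. Then $G$ has girth at least five, $21$ vertices and at least $34$ edges, contrary to Lemma~\ref{euler}.

Therefore $c\ge2$. If $d\ge1$, then the left side of \eqref{eq:main} is at least $5+4+3$. This proves Claim C.

\medskip
Call a piece $X$ {\em light} if it is an induced subgraph of $G$, exactly three edges leave it, and $G-V(X)$ is connected.

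\Claim{D}{At least two pieces are light.}
Let $X$ be a piece. Suppose that, as a node of $Q$, it is incident with $\ell$ loops and $k$ other edges, and that $Q-X$ has $j$ components. We have $\beta(Q)=c+1$, while $\beta(Q-X)\le c-1$ by Claim B. Hence
\[
\ell+k-j=\beta(Q)-\beta(Q-X)\ge2 .
\]
Also $j\ge1$, and $k\ge2$ because $G$ has no bridge. If the degree $2\ell+k$ of $X$ is at most three, it follows that $\ell=0$, $k=3$ and $j=1$. So each piece either is light and has degree three in $Q$, or has degree at least four.

The multigraph $Q$ has $2c+t$ edges, and $T$ has degree sum at least $2t+2$. The degrees of the pieces therefore sum to at most $4c-2$. This proves Claim D.

\medskip
For a light piece $X$, let $X^+$ be obtained from $G$ by shrinking the connected graph $G-V(X)$ to a single vertex $z$. Then $X^+$ is planar and has fewer vertices than $G$. It consists of $X$ and three edges $zx_1,zx_2,zx_3$.

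\Claim{E}{If $X$ is light, then $X^+$ is a simple critical graph and $\fvs(X^+)=\fvs(X)+1$.}
The disjoint union of $X$ and $G-V(X)$ is a proper subgraph of $G$. Hence $G-V(X)$ has a feedback vertex set $S'$ of size at most $\fvs(G)-1-\fvs(X)$.

Suppose that $X^+$ has a feedback vertex set $S$ of size $\fvs(X)$, where two parallel edges count as a cycle. Then $S\subseteq V(X)$. A cycle of $G-(S\cup S')$ would use exactly two of the three edges leaving $X$, and would give a cycle of $X^+-S$. So $S\cup S'$ is a feedback vertex set of $G$, and it is too small. Thus $\fvs(X^+)=\fvs(X)+1$.

By Lemma~\ref{prescribe}(a), $X$ has a minimum feedback vertex set $S_1$ containing $x_1$. If $x_1=x_2$, then $S_1$ is a feedback vertex set of $X^+$, which we have just excluded. By symmetry, $X^+$ is simple.

It remains to see that deleting any edge lowers $\fvs(X^+)$. The set $S_1$ is a feedback vertex set of $X^+-zx_2$, and the other edges at $z$ are symmetric. If $g$ is an edge of $X$, then $\fvs(X^+-g)\le1+\fvs(X-g)\le\fvs(X)$. This proves Claim E.

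\Claim{F}{$c=2$, $t=1$ and $\omega_0=0$.}
Let $X$ be light. Its vertices have the same degrees in $X^+$ as in $G$. So adding the vertex $z$ to the repair of $X$ gives a nonempty repair of $X^+$. By Claim E and the choice of $G$,
\[
0\le p(X^+)=p(X)+21-4-24+\tfrac{11}{2},
\]
that is, $p(X)\ge\frac32$. By Claim D, $\sum q_i\ge3$. Now \eqref{eq:main} gives $2c+3t+\omega_0<9$. Since $c\ge2$, $t\ge1$, and $\omega_0$ is either $0$ or at least $\frac92$, Claim F follows.

\medskip
We can now finish the proof. The multigraph $Q$ has five edges and three nodes, namely $v$ and two light pieces. So $v$ has two neighbours in each piece, and one edge joins the pieces.

Let $X$ be either piece, with $x_1$ and $x_2$ adjacent to $v$. Renaming $z$ as $v$ turns $X^+-zx_3$ into a subgraph of $G$. As $\omega_0=0$, we have $v\notin R$ and $vx_1,vx_2\notin M$. Hence adding the edge $zx_3$ to the repair of $X$ gives a repair of $X^+$. With this cheaper repair,
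\[
0\le p(X^+)=p(X)+21-4-24+\tfrac92,
\]
so $p(X)\ge\frac52$. The left side of \eqref{eq:main} is therefore at least $5+4+3=12$. This contradiction proves the theorem.
\end{proof}

\section{Bipartite Planar Graphs}

The {\em fractional vertex-arboricity} $\va(G)$ is the least real number $a$ for which there is a random induced forest of $G$ containing each vertex with probability at least $1/a$. Choosing one of the two colour classes at random shows that $\va(G)\le2$ when $G$ is bipartite.

\begin{theorem}\label{bip}
For every integer $k\ge2$ there is a bipartite planar graph $G_k$ with $\va(G_k)\ge\frac{2k}{k+3}$.
\end{theorem}

\begin{proof}
We build $G_k$ in $k$ rounds, keeping a set of {\em active} pairs of vertices. Each active pair lies on the boundary of a face assigned to it, and different pairs have different faces. We start with two isolated vertices, which form the only active pair.

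In each round, and for each active pair $\{a,b\}$, draw new vertices $u_0,\dots,u_k$ in this order in its face, and join each of them to $a$ and $b$. The pair $\{a,b\}$ stops being active. Its $k$ {\em children} $\{u_{j-1},u_j\}$ become active, with the faces $au_{j-1}bu_j$. The resulting graph is planar. It is bipartite, because every edge joins vertices created in consecutive rounds.

Let $S$ be a random feedback vertex set of $G_k$ containing each vertex with probability at most $\pi=1-1/\va(G_k)$. For a pair $P$ of vertices, put $x(P)=\Pr(P\cap S=\emptyset)$. By inclusion--exclusion,
\begin{equation}\label{eq:ie}
x(P)\ge1-2\pi+\Pr(P\subseteq S).
\end{equation}

Let $P=\{a,b\}$ have children. If $S$ misses $P$, then $S$ contains all but at most one of $u_0,\dots,u_k$, since any two of them form a $4$-cycle with $a$ and $b$. In that event $S$ contains at least $k-2$ of the children. By averaging, some child $P'$ satisfies
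\[
\Pr(P'\subseteq S)\ge\frac{k-2}{k}\,x(P)\ge x(P)-\frac2k .
\]
By \eqref{eq:ie}, $x(P')\ge x(P)+1-2\pi-\frac2k$. Following such children through all $k$ rounds gives $1\ge k(1-2\pi)-2$. Therefore $1/\va(G_k)=1-\pi\le\frac{k+3}{2k}$.
\end{proof}

In particular, $\va(G_{13})\ge\frac{13}{8}>\frac85$, which refutes the conjecture of \cite{BKKP} for bipartite planar graphs. Letting $k$ grow shows that the supremum of $\va$ over this class is exactly $2$.

\section{Conclusions}

Let $\gamma$ be the supremum of $\fvs(G)/n(G)$ over planar graphs of girth at least five. The dodecahedron and Corollary~\ref{cor} give
\[
\frac{3}{10}\le\gamma\le\frac{23}{72}.
\]

Theorem~\ref{main} also confirms Conjecture~\ref{conj:KLS} for all graphs of order at most $42$. Indeed, it is enough to consider critical graphs other than the dodecahedron. These satisfy $\fvs(G)\le\bigl\lfloor\frac1{24}\bigl(7\lfloor\frac53(n-2)\rfloor-4n+12\bigr)\bigr\rfloor$, and direct evaluation shows that this is at most $\frac{3n}{10}$ for $5\le n\le42$. We suggest the following sharper form of the conjecture.

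\begin{conjecture}
The dodecahedron is the only critical planar graph $G$ of girth at least five with $\fvs(G)\ge\frac{3}{10}n(G)$.
\end{conjecture}

Theorem~\ref{bip} does not decide the conjecture of Akiyama and Watanabe. It does show that no bound $\fvs(G)\le\alpha n$ with $\alpha<\frac12$ for bipartite planar graphs extends to arbitrary vertex weights. We do not know whether the fractional form of Conjecture~\ref{conj:KLS}, also proposed in \cite{BKKP}, is true.

\begin{thebibliography}{99}

\bibitem{AGLYZ} J. Ai, G. Gutin, X. Liu, A. Yeo and Y. Zhou. Feedback vertex sets of digraphs with bounded maximum degree. arXiv preprint, December 2025.

\bibitem{AW} J. Akiyama and M. Watanabe. Maximum induced forests of planar graphs. {\em Graphs Combin.} 3 (1987), 201--202.

\bibitem{BKKP} M. Bonamy, F. Kardo\v{s}, T. Kelly and L. Postle. Fractional vertex-arboricity of planar graphs. arXiv:2009.12189.

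\bibitem{CGJ} W. Cames van Batenburg, J. Goedgebeur and J. Jooken. Counterexamples to the Albertson--Berman conjecture: minimum order, connectivity and an improved ratio bound. arXiv:2608.23260.

\bibitem{CLW} S. Chen, J. Li and Z. Wang. Frustration index of a signed planar graph and the feedback vertex set. arXiv:2607.17983.

\bibitem{DPV} S. Dreyer, A. Pinlou and P. Valicov. Feedback vertex sets of planar digraphs with fixed digirth. arXiv:2605.12279.

\bibitem{DMP45} F. Dross, M. Montassier and A. Pinlou. Large induced forests in planar graphs with girth 4 or 5. arXiv:1409.1348.

\bibitem{DMP} F. Dross, M. Montassier and A. Pinlou. A lower bound on the order of the largest induced forest in planar graphs with high girth. {\em Discrete Appl. Math.} 214 (2016), 99--107.

\bibitem{Jung} H. Jung. A 15/31 counterexample family to the Albertson--Berman conjecture. arXiv:2608.17350.

\bibitem{KL} T. Kelly and C.-H. Liu. Minimum size of feedback vertex sets of planar graphs of girth at least five. {\em European J. Combin.} 61 (2017), 138--150.

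\bibitem{KLS} \L. Kowalik, B. Lu\v{z}ar and R. \v{S}krekovski. An improved bound on the largest induced forests for triangle-free planar graphs. {\em Discrete Math. Theor. Comput. Sci.} 12 (2010), 87--100.

\bibitem{Le} H. Le. A better bound on the largest induced forests in triangle-free planar graphs. arXiv:1611.04546.

\bibitem{Mak} M. Makarov. A counterexample to the Albertson--Berman conjecture about induced forests in planar graphs. arXiv:2608.13964.

\bibitem{Neb} L. Nebesk\'y. A new characterization of the maximum genus of a graph. {\em Czechoslovak Math. J.} 31 (1981), 604--613.

\bibitem{Perfect} H. Perfect. A generalization of Rado's theorem on independent transversals. {\em Proc. Cambridge Philos. Soc.} 66 (1969), 513--515.

\bibitem{Rado} R. Rado. A theorem on independence relations. {\em Quart. J. Math. Oxford} 13 (1942), 83--89.

\bibitem{SX} L. Shi and H. Xu. Large induced forests in graphs. {\em J. Graph Theory} 85 (2017), 759--779.

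\bibitem{WXY} Y. Wang, Q. Xie and X. Yu. Induced forests in bipartite planar graphs. {\em J. Comb.} 8 (2017), 93--166.

\bibitem{Xuong} N. H. Xuong. How to determine the maximum genus of a graph. {\em J. Combin. Theory Ser. B} 26 (1979), 217--225.

\end{thebibliography}

\end{document}
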